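\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\na}{\nabla}
\newcommand{\mN}{\mu_\infty^N}
\newcommand{\oN}{^{\otimes N}}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{Non-asymptotic equivalence between $N$-particle log-Sobolev inequalities and mean-field \L ojasiewicz inequalities for general energies}
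\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monmarch\'e proved that a mean-field Gibbs measure satisfies a log-Sobolev inequality uniformly in the number $N$ of particles if and only if the free energy has a unique minimiser and a positive Polyak-\L ojasiewicz (P\L) constant $\lambda$, provided the non-convex part of the energy depends on finitely many observables. Delgadino, Gvalani and Rosenzweig then found the limit of the log-Sobolev constant $\lambda_N$ for pair potentials on the torus.

First, we prove the equivalence, on $\R^d$ and on $\T^d$, for any confining energy whose force is Lipschitz in the measure for the sum of the $\W_1$ and total variation distances. No decomposition, pairwise structure or second derivative is needed. Second, we bound $\lambda_N$ from both sides, for every $N$, in terms of the free energy. In particular, if $\lambda>0$ and the set of minimisers has diameter $\mathsf d$, then $\lambda_N\geqslant(2+2\lambda^{-2}+N\mathsf d^2)^{-a}$, where $a$ depends only on regularity and confinement parameters. Third, we show that the equivalence fails if $\W_1$ is replaced by $\W_p$, for any $p>1$ and $d>2p/(p-1)$. This includes $\W_2$-Lipschitz forces in dimension $d\geqslant5$.
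\end{abstract}

\section{Introduction}

\subsection{Free energies and mean-field Gibbs measures}

Let $E$ be $\R^d$ or $\T^d$, and write $\mu(f)=\int f\dd\mu$. To an energy $\mathcal E$ on the Wasserstein space $\mathcal P_2(E)$ we associate the free energy and the $N$-particle Gibbs measure
\[
\F(\mu)=\mathcal E(\mu)+\int_E\mu\ln\mu\,,\qquad \mN(\bx)\propto e^{-N\mathcal E(\pi_\bx)}\,,\qquad\text{where }\pi_\bx=\frac1N\sum_{i=1}^N\delta_{x_i}\,.
\]
With the force $D\mathcal E=\na_x\frac{\delta\mathcal E}{\delta\mu}$, the measure $\mN$ is the equilibrium of the particle system $\dd X^i_t=-D\mathcal E(\pi_{\bX_t},X_t^i)\dd t+\sqrt2\dd B^i_t$. The mean-field limit of this system is the Wasserstein gradient flow of $\F$.

\subsection{Convergence rates}

For $\rho=f^2\eta$ with $f\geqslant0$, let $\HH(\rho|\eta)=\rho(\ln f^2)$ and $\I(\rho|\eta)=4\eta(|\na f|^2)$ be the relative entropy and Fisher information (infinite when undefined). Set $\F^c=\F-\inf\F$ and $\I(\mu)=\int|\na\ln\mu+D\mathcal E(\mu,\cdot)|^2\dd\mu$. The Polyak-\L ojasiewicz (P\L) constant $\lambda$ and the constant $\lambda_N$ of the log-Sobolev inequality (LSI) are the largest numbers such that
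\[
2\lambda\F^c(\mu)\leqslant\I(\mu)\quad\text{on }\mathcal P_2(E)\,,\qquad 2\lambda_N\HH(\rho|\mN)\leqslant\I(\rho|\mN)\quad\text{on }\mathcal P_2(E^N)\,.
\]
They are the exponential rates of the mean-field flow and of the particle system.

\subsection{Motivation and objective}

Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS} conjectured that $\lambda_N\to\lambda$. Monmarch\'e \cite[Theorem 5]{M} established
\begin{equation}\label{eq:equiv}
\inf_{N\geqslant1}\lambda_N>0\qquad\Longleftrightarrow\qquad\lambda>0\text{ and $\F$ has a unique minimiser}
\end{equation}
for energies
\begin{equation}\label{eq:param}
\mathcal E(\mu)=\mu(V)+\mathcal E_c(\mu)-\tfrac12|\mu(\varphi)|^2\,.
\end{equation}
There, $\mathcal E_c$ is flat-convex, bounded and twice differentiable, and $\varphi$ is built from linear and bounded functions and takes its values in a finite-dimensional space. He also showed that uniqueness cannot be dropped.

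This leaves three questions. For which energies is \eqref{eq:equiv} true? What does $\F$ say about $\lambda_N$ for a given $N$, for instance near a phase transition? And how slow can the particles be when $\lambda>0$ but there are several minimisers?

\subsection{Overview of the results and organisation}

First, Theorem~\ref{thm:final} proves \eqref{eq:equiv} when the force is Lipschitz for $\W_1+\|\cdot\|_{TV}$, with no structural condition on the energy.

Second, it is deduced from Theorem~\ref{thm:quant}, a two-sided bound valid for each $N$ which assumes neither a P\L\ inequality nor uniqueness. In the absence of energy barriers, $\lambda_N$ is polynomially equivalent to a single mean-field quantity.

Third, Proposition~\ref{prop:Wp} disproves \eqref{eq:equiv} for $\W_p$-Lipschitz forces when $1/p+2/d<1$, so that $p=1$ is the only exponent for which it holds in all dimensions. Proposition~\ref{prop:exponent} shows that a polynomial loss between $\lambda$ and $\lambda_N$ is unavoidable in our class. We do not determine the best exponent in this loss, nor what happens for $p>1$ and $1/p+2/d\geqslant1$.

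The results are stated in Section~\ref{sec:results} and the counter-examples are in Section~\ref{sec:counter}. The lower bound on $\lambda_N$ is proven in Section~\ref{sec:LSI}, and the remaining statements in Section~\ref{sec:other}.

\subsection{Related works}

Uniform LSIs were obtained for weak interactions in \cite{GLWZ}, for flat-convex energies in \cite{W1,CNZ}, and under conditions on a coarse-grained free energy in \cite{BBD}. The proof of \cite{M} combines \cite{BBD} with the low-temperature result of \cite{CS}, which is why it is finite-dimensional. For pair interactions, Wang \cite{W2} deduced from the P\L\ inequality a defective LSI for exchangeable laws.

The closest work after \cite{M} is that of Delgadino, Gvalani and Rosenzweig \cite{DGR}, on semi-convex pair potentials on $\T^d$. They prove that the LSI constant for symmetric observables converges to $\lambda$, and that $\lambda_N$ converges to a multi-species constant which is positive when $\lambda$ is. In their class this is more precise than our result as $N\to\infty$. It is an asymptotic statement, whose proof ends with a compactness argument on Gaussian fluctuations. Our class contains those of \cite{M} and \cite{DGR}. It includes energies with no Hessian at the minimiser, and Proposition~\ref{prop:exponent} shows that the limit of \cite{DGR} for symmetric observables does not extend to it.

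Several of our tools have antecedents. Conditioning on part of the particles is used in \cite{W2,DGR}, and one-particle conditional entropies in \cite{CRW}. Approximate self-consistency equations and decompositions into nearly product measures go back to \cite{Chatterjee,EG,Austin}. The $1/n$ bias in Lemma~\ref{lem:sampling} is classical for smooth functionals \cite{CST}. Weak Poincar\'e inequalities and their role in tightening an LSI come from \cite{Aida,RW}, and the path method and critical depth from \cite{HKS}. The main new ingredients are Lemmas~\ref{lem:key} and~\ref{lem:info}, which replace the finite dimension of the parameter.

\section{Results for the inequality equivalence}\label{sec:results}

\subsection{Energies with Lipschitz forces}

Write $|x|$ for the distance from $x$ to $0$ and $[\phi]$ for the Lipschitz constant of $\phi$. Let $\LL$ be the Banach space of Lipschitz functions on $E$ vanishing at $0$, with norm $[\cdot]$. We call its elements \emph{fields}. Set $\|\mu-\nu\|_{TV}=|\mu-\nu|(E)$ and
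\[
\D(\mu,\nu)=\W_1(\mu,\nu)+\|\mu-\nu\|_{TV}\,.
\]

\begin{assumption}\label{ass}
Up to an additive constant, $\mathcal E(\mu)=\mu(V)+\G(\mu)$, where:
\begin{enumerate}
\item[(i)] $V$ is locally Lipschitz and bounded below, and $m=e^{-V}$ is a probability density which satisfies an LSI.
\item[(ii)] $\G(\delta_0)=0$, and $\G:\mathcal P_2(E)\to\R$ has a first variation $\Psi_\mu\in\LL$, meaning that $\G(\nu)-\G(\mu)=\int_0^1(\nu-\mu)(\Psi_{\mu+t(\nu-\mu)})\dd t$. For some $L>0$ and all $\mu,\nu$,
\[
[\Psi_{\delta_0}]\leqslant L\,,\qquad[\Psi_\mu-\Psi_\nu]\leqslant L\,\D(\mu,\nu)\,.
\]
\item[(iii)] For some $c_0,C_0>0$ and all $\mu$, $\mu(V)+\G(\mu)\geqslant c_0\mu(|x|^2)-C_0$.
\end{enumerate}
\end{assumption}

\begin{example}\label{ex}
Condition (ii) is stable under sums. After moving a linear term into $V$, it holds for:
\begin{itemize}
\item pair interactions $\frac12\mu^{\otimes2}(W)$, if $W$ is Lipschitz or $\na_x\na_yW$ is bounded;
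\item $R(\mu(\varphi))$, if $\varphi$ is a Lipschitz map into any separable Hilbert space and $\na R$ is Lipschitz;
\item any $\G$ such that $\na_x\frac{\delta^2\G}{\delta\mu^2}$ or $\na_x\na_y\frac{\delta^2\G}{\delta\mu^2}$ is bounded.
\end{itemize}
Condition (iii) is a standing assumption of \cite{M}. Hence Assumption~\ref{ass} follows from the hypotheses of \cite[Theorem 5]{M}, even with an infinite-dimensional $\varphi$ in \eqref{eq:param}. It also covers \cite{DGR}, where the potentials are Lipschitz, and the setting on $\R^d$ suggested in \cite[Remark 2.2]{DGR}.
\end{example}

For a field $\phi$, define the probability measure $m_\phi\propto e^{-\phi}m$ and the field $T\phi=\Psi_{m_\phi}$. Then
\[
\F(\mu)=\HH(\mu|m)+\G(\mu)\,,\qquad\I(\mu)=\I(\mu|m_{\Psi_\mu})\,.
\]
The critical points of $\F$, i.e.\ the zeros of $\I$, are the $m_\phi$ with $T\phi=\phi$. The set $S$ of global minimisers is non-empty, bounded for $\W_2$ and made of critical points (Section~\ref{sec:prelim}). We denote by $\mathsf d$ its $\W_2$-diameter.

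\subsection{Mean-field quantities}

The first quantity measures how far apart two almost critical points can be, at resolution $1/N$:
\[
\Lambda_N=2+\sup_{\mu,\nu\in\mathcal P_2(E)}\frac{\W_2^2(\mu,\nu)}{\I(\mu)+\I(\nu)+1/N}\,.
\]
The second is the critical depth $\Delta$. It is the infimum of the $h>0$ such that, for all $\phi\in\LL$ and $\mu_*\in S$, some continuous path $(\phi_s)$ in $\LL$ joins $\phi$ to $\Psi_{\mu_*}$ with $\F(m_{\phi_s})\leqslant\F(m_\phi)+h$ for all $s$. The third controls the behaviour at infinity:
\[
M=\sup_{\mu\in\mathcal P_2(E)}\frac{\mu(|x|^2)}{1+\I(\mu)}\,.
\]
Note that $\Lambda_N\leqslant2+4MN$. We will see that $M<\infty$ whenever $\lambda>0$. In the usual models, $M$ stays bounded through phase transitions. On the torus, $M\leqslant d$. If $x\cdot\na V(x)/|x|^2\to\infty$, then $M$ is bounded in terms of $V$ and $L$, since integration by parts gives $\mu(x\cdot\na V)\leqslant d+\mu(|x|^2)^{1/2}(\I(\mu)^{1/2}+[\Psi_\mu])$.

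\subsection{Intermediary results}

\begin{theorem}\label{thm:quant}
Under Assumption~\ref{ass}, suppose that $M<\infty$. There exists $a>0$, depending only on $E,V,L,c_0,C_0$ and an upper bound on $M$, such that for all $N\geqslant1$,
\begin{equation}\label{eq:main}
\Lambda_N^{-a}\,e^{-N\Delta}\ \leqslant\ \min(\lambda_N,1)\ \leqslant\ a\,\Lambda_N^{-1/2}\,.
\end{equation}
Moreover $N\Delta\leqslant a\Lambda_N$, and $\Delta=0$ if all critical points of $\F$ are global minimisers.
\end{theorem}

Thus $\lambda_N$ is bounded below exactly when $\Lambda_N$ is bounded above. This remains true if the energy depends on $N$, with fixed parameters. Also, if all critical points are minimisers, then $\lambda_N\geqslant(2+4MN)^{-a}$, however degenerate they are.

\begin{proposition}\label{prop:PL}
Under Assumption~\ref{ass}, $\limsup_N\lambda_N\leqslant\lambda$. If $\lambda>0$, then $\W_2(\mu,S)\leqslant\I(\mu)^{1/2}/\lambda$ for all $\mu\in\mathcal P_2(E)$.
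\end{proposition}

Both facts are well known for more regular energies, see \cite{DGPS,M}. The next statement extends the uniqueness part of \cite[Theorem 4.1]{DGR}, by the same topological argument.

\begin{proposition}\label{prop:unique}
Under Assumption~\ref{ass}, if $\lambda>0$ and $T\in\mathcal C^1(\LL,\LL)$, then $\F$ has a unique minimiser.
\end{proposition}

The map $\phi\mapsto m_\phi$ is smooth for $\D$. Hence $T$ is $\mathcal C^1$ for all the pair interactions of Example~\ref{ex}, and for $R(\mu(\varphi))$ when $R$ is $\mathcal C^2$.

\subsection{Final general result}

\begin{theorem}\label{thm:final}
Under Assumption~\ref{ass}, the following are equivalent:
\begin{enumerate}
\item $\inf_{N\geqslant1}\lambda_N>0$;
\item $\limsup_{N\to\infty}\lambda_N>0$;
\item $\lambda>0$ and $\F$ has a unique global minimiser.
\end{enumerate}
If $T$ is $\mathcal C^1$, they are also equivalent to $\lambda>0$ alone. Finally, whenever $\lambda>0$, with or without uniqueness, $M$ is finite and, with $a$ as in Theorem~\ref{thm:quant},
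\begin{equation}\label{eq:final}
\forall N\geqslant1\,,\qquad\lambda_N\geqslant\Big(2+\frac2{\lambda^2}+N\mathsf d^2\Big)^{-a}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda>0$. Proposition~\ref{prop:PL} gives $M<\infty$ and $\W_2(\mu,\nu)\leqslant\mathsf d+(\I(\mu)^{1/2}+\I(\nu)^{1/2})/\lambda$. By Cauchy-Schwarz, $\Lambda_N\leqslant2+2\lambda^{-2}+N\mathsf d^2$. All critical points are minimisers, so $\Delta=0$. This proves \eqref{eq:final} and $3\Rightarrow1$, while $1\Rightarrow2$ is clear. Under 2, Proposition~\ref{prop:PL} gives $\lambda>0$. Then \eqref{eq:main} bounds $\Lambda_N\geqslant N\mathsf d^2$ along a subsequence, so $\mathsf d=0$. The $\mathcal C^1$ case follows from Proposition~\ref{prop:unique}.
\end{proof}

\section{Counter-examples}\label{sec:counter}

In both examples we use the Poincar\'e inequality $\lambda_N\Var_{\mN}(f)\leqslant\mN(|\na f|^2)$, with a test function which is symmetric in the particles.

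\subsection{Failure of the equivalence for \texorpdfstring{$\W_p$}{Wp}-Lipschitz forces}

\begin{proposition}\label{prop:Wp}
Let $p\in(1,\infty)$ and $0<\gamma<1-\frac1p-\frac2d$. There is an energy on $\T^d$ with
\[
|D\mathcal E(\mu,x)-D\mathcal E(\nu,y)|\leqslant L\big(|x-y|+\W_p(\mu,\nu)\big)
\]
such that $\lambda>0$ and $\F$ has a unique minimiser, but $\lambda_N\leqslant e^{-cN^\gamma}$ for some $c>0$ and infinitely many $N$.
\end{proposition}

\begin{proof}
The energy will raise a barrier only when the measure has many small holes, as empirical measures do.

Let $\beta:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $k\geqslant0$ be smooth, even and supported in the unit ball, with $k^p$ smooth and of integral $1$. Let $\varphi$ be smooth and odd on $\T^d$, with $\int\varphi^2=1$. For a rapidly decreasing sequence of small numbers $\varepsilon_j$, set $K_j=\varepsilon_j^{-d}k^p(\cdot/\varepsilon_j)$, $s_j^2=\varepsilon_j^{d(1-\gamma)}$ and
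\[
Q_j(\mu)=\int_{\T^d}\beta(4K_j*\mu)\,,\qquad q_j=1-\beta(4Q_j)\,,\qquad\mathcal E(\mu)=4\sum_{j\geqslant1}s_j^2\,\beta\Big(\frac{\mu(\varphi)}{s_j}\Big)q_j(\mu)\,.
\]

\emph{Regularity.} The quantity $(K_j*\mu(z))^{1/p}=\varepsilon_j^{-d/p}\|k((z-\cdot)/\varepsilon_j)\|_{L^p(\mu)}$ is $C\varepsilon_j^{-1-d/p}$-Lipschitz for $\W_p$. So is $\beta'(4K_j*\mu(z))$, because $t\mapsto\beta'(4t^p)$ is Lipschitz. Since $DQ_j(\mu,\cdot)=4\na K_j*\beta'(4K_j*\mu)$, we find that $|Dq_j|\leqslant C/\varepsilon_j$ and that $Dq_j$ is $C\varepsilon_j^{-2-d/p}$-Lipschitz in $(\mu,x)$. Now
\[
D\mathcal E=4\sum_j\Big(s_j\beta'(\mu(\varphi)/s_j)\,q_j\na\varphi+s_j^2\beta(\mu(\varphi)/s_j)Dq_j\Big)
\]
has Lipschitz constant at most $C\sup_t\sum_j|\beta''(t/s_j)|+C\sum_j(s_j/\varepsilon_j+s_j^2\varepsilon_j^{-2-d/p})$. The terms of the first sum have disjoint supports. Those of the second are positive powers of $\varepsilon_j$, by the choice of $\gamma$. Thus both are finite. Moreover $\|\mathcal E\|_\infty+\|D\mathcal E\|_\infty$ is as small as we wish.

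\emph{P\L\ inequality.} Let $m$ be the uniform measure. If $\|\mu-m\|_{TV}<1/8$, then $Q_j(\mu)\leqslant2\|K_j*\mu-1\|_{L^1}<1/4$ for all $j$, so $\mathcal E$ and $D\mathcal E$ vanish at $\mu$. As $\mathcal E\geqslant0$, the unique minimiser is $m$. For the other $\mu$, Pinsker's inequality and the LSI of $m$ bound $\HH(\mu|m)$ and $\I(\mu|m)$ below by a positive constant. In both cases $\F(\mu)\leqslant2\HH(\mu|m)$ and $\I(\mu)\geqslant\I(\mu|m)/2$, hence $\lambda>0$.

\emph{Particle system.} Take $N=\lfloor\frac12(2\varepsilon_j)^{-d}\rfloor$, so that $Ns_j^2$ is of order $N^\gamma$. For every $\bx$, the support of $K_j*\pi_\bx$ has volume at most $1/2$, and so $q_j(\pi_\bx)=1$. Under $m\oN$, the event $|\pi_\bx(\varphi)|\geqslant2s_j$ has probability $e^{-(2+o(1))Ns_j^2}$ as $\varepsilon_j\to0$, by moderate deviations \cite[Theorem 3.7.1]{DZ}. By Sanov's theorem, the event that $q_i(\pi_\bx)\neq0$ for some $i<j$ has probability at most $e^{-c_jN}$ for large $N$, where $c_j>0$ depends only on $\varepsilon_1,\dots,\varepsilon_{j-1}$. On the first event and outside the second, $\mathcal E(\pi_\bx)=0$. Choosing each $\varepsilon_j$ small enough in turn, we get $\int e^{-N\mathcal E(\pi_\bx)}\dd\bx\geqslant e^{-3Ns_j^2}$, and therefore
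\[
\mN\big(|\pi_\bx(\varphi)|\leqslant s_j\big)\leqslant e^{-Ns_j^2}\,.
\]
The measure $\mN$ is even. Testing the Poincar\'e inequality with $\pi_\bx(\varphi)/s_j$, truncated at $\pm1$, concludes the proof.
\end{proof}

\subsection{The polynomial loss is necessary}

We use the toy model of \cite{Mtoy,M} with a cone-shaped bottleneck.

\begin{proposition}\label{prop:exponent}
Let $d\geqslant2$. There are energies $(\mathcal E_\varepsilon)_{\varepsilon\in[0,1]}$ on $\R^d$ which satisfy Assumption~\ref{ass} with the same $V,L,c_0,C_0$ and with bounded $M$, such that
\[
\min(\lambda_N,1)\leqslant C(\varepsilon+1/N)^{d/2}\qquad\text{for all $N$ and $\varepsilon$.}
\]
For $\varepsilon>0$ the minimiser is unique and $\lambda\geqslant\varepsilon$. For $\varepsilon=0$, $\lambda>0$.
\end{proposition}

So no universal exponent is possible in \eqref{eq:final}, either in $\lambda$ or in $N$. For $d\geqslant3$, the ratio $\limsup\lambda_N/\lambda$ can be arbitrarily small, even with a unique minimiser and for symmetric observables.

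\begin{proof}
In polar coordinates $\theta=r\omega$, let $h(\omega)=(\frac12-\omega_1^2)_+^2$ and $f(\theta)=r^2(h(\omega)+\varepsilon)+(r-1)_+^2$. Then $\na f$ is Lipschitz, uniformly in $\varepsilon$. Let $m=\mathcal N(0,I_d)$ and $\G(\mu)=f(\theta)-|\theta|^2/2$, where $\theta$ is the mean of $\mu$. Expanding the squares,
\[
\F(\mu)=f(\theta)+\HH(\mu|\mathcal N(\theta,I_d))\,,\qquad\I(\mu)=|\na f(\theta)|^2+\I(\mu|\mathcal N(\theta,I_d))\,.
\]
As $f\geqslant(r-1)_+^2$ and $|\na f|\geqslant2(r-1)_+$, the parameters and $M$ are uniformly controlled. Moreover
\[
|\na f|^2\geqslant r^2\big(4(h+\varepsilon)^2+16\omega_1^2(1-\omega_1^2)h\big)+4(r-1)_+^2\,.
\]
This is at least $4\varepsilon f$, and at least $f/4$ if $\varepsilon=0$. With the Gaussian LSI, the claims on $\lambda$ follow.

Under $\mN$, the empirical mean $\theta$ has density proportional to $e^{-Nf}$. On the slab $|\theta_1|\leqslant N^{-1/2}$, we have $f\geqslant r^2/16$ as soon as $r\geqslant2N^{-1/2}$. On the set $\{h=0,\ r^2\leqslant(1+N\varepsilon)^{-1}\}$, we have $Nf\leqslant1$. Hence the slab has probability $q\leqslant CN^{-d/2}(1+N\varepsilon)^{d/2}$. Testing with $\sqrt N\theta_1$, truncated at $\pm1$, gives $\lambda_N\leqslant q/(1-q)$.
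\end{proof}

\section{Proof for the log-Sobolev inequality}\label{sec:LSI}

The plan is as follows. A law with bounded Fisher information is a mixture of nearly product measures, located at almost critical points. These points have polynomial complexity. We compare the values of a test function between them along chains of product measures.

Assumption~\ref{ass} is in force from now on. Let $\LL_R=\{\phi\in\LL:[\phi]\leqslant R\}$. Constants $C,c>0$ may change from line to line. They depend only on the parameters listed in Theorem~\ref{thm:quant} and on $R$ when it appears. In the proof of \eqref{eq:main}, each $R$ depends only on these parameters. The constant $M$ is not used before Section~\ref{sec:small}. We write $\Phi_\bx=\Psi_{\pi_\bx}$, and $\bx^i$ for the configuration $\bx$ with $x_i$ replaced by $0$.

\subsection{Preliminaries}\label{sec:prelim}

We use the following standard facts \cite{BGL,BLM}.
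\begin{itemize}
\item An LSI with constant $\kappa$ for $\eta$ tensorises. It implies the Poincar\'e inequality, Herbst's bound $\ln\eta(e^{\psi-\eta(\psi)})\leqslant[\psi]^2/(2\kappa)$, and Talagrand's inequality $\W_2^2(\cdot,\eta)\leqslant2\HH(\cdot|\eta)/\kappa$.
\item If $\bX\sim\rho$ and $\rho_i$ is the law of $X_i$ given the other coordinates, then $\HH(\rho|\eta^{\otimes n})\leqslant\sum_i\EE\HH(\rho_i|\eta)$ (Han's inequality). The analogue for variances is the Efron-Stein inequality. If $\bar\rho$ is the average of the marginals, then $n\HH(\bar\rho|\eta)\leqslant\HH(\rho|\eta^{\otimes n})$, and likewise for $\I$.
\item (Rothaus) If $\HH(\cdot|\eta)\leqslant A(1+\I(\cdot|\eta))$ and $\Var_\eta(f)\leqslant P\eta(|\na f|^2)$ for all $f$, then $\HH(\cdot|\eta)\leqslant(A+(A+2)P)\I(\cdot|\eta)$.
\end{itemize}
As a consequence, a bound
\begin{equation}\label{eq:tight}
\forall\rho\,,\qquad\HH(\rho|\eta)+\rho(|x|^2)\leqslant A(1+\I(\rho|\eta))
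\end{equation}
implies an LSI whose constant depends only on $A$, the dimension and the oscillation of $\ln\eta$ on the ball $B$ of radius $\sqrt{2A}$. (On a torus, take for $B$ the whole space.) Indeed, \eqref{eq:tight} gives $\int_{B^c}f^2\dd\eta\leqslant\int_Bf^2\dd\eta+4\eta(|\na f|^2)$, so the Poincar\'e inequality on $B$ implies one for $\eta$.

Let $w(x)=1+|x|$. The distance $\D(\mu,\nu)$ is a norm of $\mu-\nu$, bounded by $|\mu-\nu|(w)$. We have $[\Psi_\mu]\leqslant3L\mu(w)$, and $\B(\nu,\mu):=\G(\nu)-\G(\mu)-(\nu-\mu)(\Psi_\mu)$ satisfies
\begin{equation}\label{eq:B}
|\B(\nu,\mu)|\leqslant\tfrac L2\W_1(\mu,\nu)\D(\mu,\nu)\leqslant\tfrac L2\D^2(\mu,\nu)\,.
\end{equation}
When $\F(\mu)<\infty$,
\begin{equation}\label{eq:Fdiff}
\F(\nu)-\F(\mu)=\HH(\nu|m_{\Psi_\mu})-\HH(\mu|m_{\Psi_\mu})+\B(\nu,\mu)\,.
\end{equation}
By (iii), $\F(\mu)\geqslant c\mu(|x|^2)-C$. As $\G$ is $\W_1$-continuous, $S$ is non-empty and bounded. Taking $\nu=(1-t)\mu+tm_{\Psi_\mu}$ in \eqref{eq:Fdiff} and letting $t\to0$ shows that $\mu=m_{\Psi_\mu}$ for $\mu\in S$. We fix an arbitrary $\mu_*\in S$ and set $\phi_*=\Psi_{\mu_*}$.

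For $t\in(0,1]$ let $G_{t,x}(\mu)=\G((1-t)\mu+t\delta_x)$. By (ii),
\begin{equation}\label{eq:quotient}
\big|t^{-1}(G_{t,x}-G_{t,0})(\mu)-\Psi_\mu(x)\big|\leqslant Lt|x|\big(\mu(w)+w(x)\big)\,.
\end{equation}
The first variation of $G_{t,x}-G_{t,0}$ has Lipschitz constant at most $Lt\D(\delta_x,\delta_0)$. Letting $t\to0$ thus gives
\begin{equation}\label{eq:W1}
|\Psi_\mu(x)-\Psi_\nu(x)|\leqslant L(2+|x|)\W_1(\mu,\nu)\,.
\end{equation}
Applying (ii) to the displacement of one particle shows that, for any $\eta\in\mathcal P_2(E)$ not depending on $x_i$ and almost every $x_i$,
\begin{equation}\label{eq:force}
\big|\na_{x_i}\big(N\G(\pi_\bx)-\Psi_\eta(x_i)\big)\big|\leqslant L\big(\D(\pi_\bx,\eta)+2/N\big)\,.
\end{equation}

Fix $\alpha>0$ with $m(e^{2\alpha|x|^2})<\infty$, and introduce the Hilbert norm $\|\phi\|^2=m(\phi^2e^{\alpha|x|^2})$. Then $\|\phi\|\leqslant C[\phi]$, and $\|\Psi_\mu-\Psi_\nu\|\leqslant C\W_1(\mu,\nu)$ by \eqref{eq:W1}. The convex set $\LL_R$ is compact for this norm.

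\begin{lemma}\label{lem:one}
The measures $m_\phi$, $\phi\in\LL_R$, satisfy an LSI with constant $c$. For $\phi,\phi'\in\LL_R$ and any $\rho$, we have $m_\phi\leqslant Ce^{R|x|}m$, $[T\phi]\leqslant C$, and
\begin{gather}
\HH(m_\phi|m_{\phi'})+\D^2(m_\phi,m_{\phi'})+[T\phi-T\phi']^2\leqslant C\|\phi-\phi'\|^2\,,\label{eq:lip}\\
\HH(\rho|m_{\phi'})\leqslant2\HH(\rho|m_\phi)+C\|\phi-\phi'\|^2\,.\label{eq:change}
\end{gather}
\end{lemma}

\begin{proof}
The density $p_\phi$ of $m_\phi$ with respect to $m$ lies between $ce^{-R|x|}$ and $Ce^{R|x|}$, and $|p_\phi-p_{\phi'}|\leqslant Ce^{R|x|}(|\phi-\phi'|+\|\phi-\phi'\|)$. So $\chi^2:=m((p_\phi-p_{\phi'})^2/p_{\phi'})\leqslant C\|\phi-\phi'\|^2$. This gives \eqref{eq:lip}, by Jensen and Cauchy-Schwarz. The entropy inequality $\rho(\ln(p_\phi/p_{\phi'}))\leqslant\HH(\rho|m_\phi)+\ln(1+\chi^2)$ gives \eqref{eq:change}.

The LSI is the perturbation result of \cite{AS}. Its uniformity follows from \eqref{eq:tight}, since $\HH(\rho|m_\phi)+\rho(|x|^2)\leqslant C(1+\HH(\rho|m))$ and $\I(\rho|m)\leqslant2\I(\rho|m_\phi)+2R^2$.
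\end{proof}

The next lemma gives the rate of the central limit theorem in every dimension. It relies on the fact that $\Psi$ is a first variation.

\begin{lemma}\label{lem:sampling}
Let $\xi_1,\dots,\xi_n$ be independent random probability measures with average $\bar\xi$, and suppose that $\mu=\EE\bar\xi$ satisfies $\mu(|x|^2)\leqslant R$. Then
\[
|\EE\G(\bar\xi)-\G(\mu)|\leqslant C/n\,,\qquad\EE\|\Psi_{\bar\xi}-\Psi_\mu\|^2\leqslant C/n\,.
\]
\end{lemma}

\begin{proof}
Expand $\G$ to first order along the martingale $\EE[\bar\xi|\xi_1,\dots,\xi_k]$. The linear terms are centred. By \eqref{eq:B}, the $k$-th remainder is at most $L(\xi_k(w)+\EE\xi_k(w))^2/n^2$. This proves the first bound. The same bound holds for $G_{t,x}$, uniformly in $t$ and $x$. By \eqref{eq:quotient},
\[
|\EE\Psi_{\bar\xi}(x)-\Psi_\mu(x)|\leqslant\frac C{nt}+Ctw(x)^2\,,
\]
and we choose $t=n^{-1/2}$. By (ii) and Efron-Stein, $\Var\,\Psi_{\bar\xi}(x)\leqslant C|x|^2/n$. It remains to integrate in $x$.
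\end{proof}

\subsection{Comparison with product measures}

Let $Z_N=\int e^{-N\G(\pi_\bx)}\dd m\oN$. For a field $\phi$ and $\nu=m_\phi$, set
\[
r(\phi)=[\phi-T\phi]\,,\qquad\tau(\phi)^2=1+Nr(\phi)^2\,,\qquad\ell(\phi)=\ln Z_N+N\F(\nu)\,.
\]
Then $\I(\nu)\leqslant r(\phi)^2$, and a direct computation gives
\begin{equation}\label{eq:u}
\ln\frac{\nu\oN}{\mN}=\ell(\phi)+u\,,\qquad u(\bx)=N(\pi_\bx-\nu)(T\phi-\phi)+b(\bx)\,,\qquad b(\bx)=N\B(\pi_\bx,\nu)\,.
\end{equation}

\begin{lemma}\label{lem:product}
Let $\phi\in\LL_R$, $\nu=m_\phi$, $\tau=\tau(\phi)$ and $u^i(\bx)=u(\bx^i)$.
\begin{enumerate}
\item[(a)] $\nu\oN(u^2)+\sum_i\nu\oN((u-u^i)^2)\leqslant C\tau^2$.
\item[(b)] For any law $\rho$, with $H=\HH(\rho|\nu\oN)$, we have $N\rho(\|\Phi-T\phi\|^2)\leqslant C(1+H)$ and $|\rho(u)|\leqslant C\tau(1+H)$.
\item[(c)] There is a law $\rho_\phi$ with $\HH(\rho_\phi|\nu\oN)\leqslant C$ and
\[
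\I(\rho_\phi|\mN)^{1/2}\leqslant\big(N\bar\rho_\phi(|\na(\phi-T\phi)|^2)\big)^{1/2}+C\leqslant C\tau\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:B}, $|u-u^i-(\Phi_{\bx^i}-\phi)(x_i)|\leqslant Cw(x_i)^2/N$. Integrating first in $x_i$ and using Lemma~\ref{lem:sampling} gives $\nu\oN((u-u^i)^2)\leqslant C(1/N+r(\phi)^2)$. The same lemma gives $|\nu\oN(u)|=|\nu\oN(b)|\leqslant C$. We conclude by Efron-Stein.

(b) Define
\[
A_k=\frac1N\Big(\sum_{j\leqslant k}\delta_{x_j}+(N-k)\nu\Big)\,,\qquad\psi_k=\Psi_{A_k}-\Psi_\nu\,,\qquad s=\Big(\frac{|\bx|}{\sqrt N}-\nu(|x|^2)^{1/2}\Big)_+\,,
\]
and $Q=Ns^2+\sum_{k\leqslant N}\|\psi_k\|^2$. The functions $\sqrt N\|\psi_k\|$ and $\sqrt Q$ are $C$-Lipschitz on $E^N$. They are bounded by $C$ in $L^2(\nu\oN)$, by Lemma~\ref{lem:sampling} and the Poincar\'e inequality for $|\bx|$. Talagrand's inequality then gives $N\rho(\|\psi_N\|^2)+\rho(Q)\leqslant C(1+H)$, which contains the first claim.

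By telescoping,
\[
b=\sum_k(\delta_{x_k}-\nu)(\psi_{k-1})+N\sum_k\B(A_k,A_{k-1})\,,
\]
and the last term is at most $C(1+s^2)$ in absolute value. Let $\rho^k$ be the law of $X_k$ given $X_1,\dots,X_{k-1}$. The entropy inequality gives
\[
\pm(\rho^k-\nu)(\psi_{k-1})\leqslant\tfrac12\HH(\rho^k|\nu)+\tfrac12\ln\nu\big(e^{\pm2(\psi_{k-1}-\nu(\psi_{k-1}))}\big)\,.
\]
Note that $[\psi_{k-1}]\leqslant C(1+s)$. The logarithm equals $\HH(m_\phi|m_{\phi\mp2\psi_{k-1}})$. It is at most $C\|\psi_{k-1}\|^2$ if $s\leqslant1$, by \eqref{eq:lip}, and at most $Cs^2$ if $s>1$, by Herbst's bound. By the chain rule for the entropy,
\begin{equation}\label{eq:bQ}
|\rho(b)|\leqslant\tfrac12H+C(1+\rho(Q))\,.
\end{equation}
Finally, $u-b$ is $\tau$-Lipschitz and centred under $\nu\oN$, so $|\rho(u-b)|\leqslant C\tau\sqrt H$.

(c) Take $\rho_\phi\propto e^{-b-KQ}\nu\oN$ with a large constant $K$. The density is bounded, since $|b|\leqslant CN(1+s^2)$. The Gibbs variational principle gives
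\[
\HH(\rho_\phi|\nu\oN)+\rho_\phi(b+KQ)\leqslant\nu\oN(b+KQ)\leqslant C(1+K)\,.
\]
With \eqref{eq:bQ}, this bounds both the entropy and $\rho_\phi(Q)$. Up to a constant, $\ln(\rho_\phi/\mN)=N\pi_\bx(T\phi-\phi)-KQ$, and $|\na Q|^2\leqslant CQ$. The bound on the Fisher information follows.
\end{proof}

We write $\mathsf E(f)=\mN(|\na f|^2)$. Test functions are bounded and Lipschitz, which suffices by density.

\begin{lemma}[Local weak Poincar\'e inequality]\label{lem:weak}
For $\phi\in\LL_R$, $\nu=m_\phi$, $t\geqslant1$ and $g:E^N\to[0,1]$,
\[
\Var_{\nu\oN}(g)\leqslant Ce^{\ell(\phi)+t}\,\mathsf E(g)+C\tau(\phi)^2/t^2+C/N\,.
\]
\end{lemma}

\begin{proof}
We first truncate the energy. Let $R_1=\nu(|x|)+2$ and $\tilde\G(\mu)=\zeta(\mu(|x|))\G(\mu)$, where $\zeta$ is a smooth cut-off equal to $1$ on $[0,R_1]$ and to $0$ beyond $R_1+1$. Its first variation is $\zeta\Psi_\mu+\zeta'\G(\mu)|\cdot|$. This is bounded in $\LL$ and satisfies (ii) with constant $C$. Define $\tilde u$ by the formula for $u$ in \eqref{eq:u}, with $\tilde\G$ in place of $\G$. It is $C$-Lipschitz in each variable. It satisfies Lemma~\ref{lem:product}(a), whose proof did not use (iii).

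Let $\sigma=\min(1,(R_1-\pi_\bx(|x|))_+)$. Then $\tilde u=u$ where $\sigma>0$, $|\na\sigma|^2\leqslant1/N$, and $\nu\oN(\sigma<1)\leqslant C/N$ by Chebyshev's inequality. Set $\chi=(1-\tilde u_+/t)_+$ and $h=e^{-(\tilde u-t)_+}$, so that $\chi^2\leqslant h\leqslant1$.

Fix all variables but $x_i$. After normalisation, $h\nu$ is of the form $m_{\phi'}$ with $[\phi']\leqslant C$, so it satisfies a uniform Poincar\'e inequality. Let $c_i\in[0,1]$ be the mean of $\sigma g$ for this measure, and $\chi^i=\chi(\bx^i)$. Then
\[
\Var_\nu(\sigma g\chi)\leqslant\nu\big((\sigma g\chi-c_i\chi^i)^2\big)\leqslant C\nu\big(h|\na_{x_i}(\sigma g)|^2\big)+2\nu\big((\chi-\chi^i)^2\big)\,.
\]
We sum over $i$ by Efron-Stein, using $|\chi-\chi^i|\leqslant|\tilde u-\tilde u^i|/t$ and the fact that $h\nu\oN\leqslant e^{\ell(\phi)+t}\mN$ where $\sigma>0$. This gives the announced bound for the variance of $\sigma g\chi$. Finally, $\nu\oN((1-\sigma\chi)^2)\leqslant C/N+C\tau(\phi)^2/t^2$.
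\end{proof}

\subsection{A descent flow on fields}

\begin{lemma}\label{lem:flow}
Let $\phi_0\in\LL$ with $\F(m_{\phi_0})\leqslant R$. The equation $\partial_t\phi_t=T\phi_t-\phi_t$ has a global solution in $\LL$, which depends continuously on $\phi_0$. The function $F_t=\F^c(m_{\phi_t})$ is non-increasing, and
\begin{gather*}
[\phi_t]\leqslant e^{-t}[\phi_0]+C\,,\qquad r(\phi_t)^2\leqslant2e^{-2t}r(\phi_0)^2+C(F_0-F_t)\,,\\
\int_0^\infty r(\phi_t)^2\dd t\leqslant r(\phi_0)^2+CF_0\,.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, $T$ is Lipschitz on bounded subsets of $\LL$. Write $\nu_t=m_{\phi_t}$, $g_t=\phi_t-T\phi_t$ and $v_t=\Var_{\nu_t}(g_t)$. Then $\partial_t\nu_t=(g_t-\nu_t(g_t))\nu_t$. The first variation of $\F$ at $\nu_t$ is $-g_t$, so $\partial_tF_t=-v_t$. In particular $\nu_t(|x|^2)\leqslant C$ and $[T\phi_t]\leqslant C$. The formula $\phi_t=e^{-t}\phi_0+\int_0^te^{s-t}T\phi_s\dd s$ gives the first bound and global existence.

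Next, $|\partial_t\nu_t|(w)\leqslant C\sqrt{v_t}$, so $[T\phi_s-T\phi_t]\leqslant C\int_s^t\sqrt v$. Subtracting $T\phi_t$ from the formula for $\phi_t$ and using Fubini's theorem,
\[
r(\phi_t)\leqslant e^{-t}r(\phi_0)+C\int_0^te^{s-t}\sqrt{v_s}\,\dd s\,.
\]
The two other bounds follow by Cauchy-Schwarz and by Young's convolution inequality.
\end{proof}

\subsection{Laws with small Fisher information}\label{sec:small}

From now on $M<\infty$ and $\Lambda=\Lambda_N$. Since $\Lambda\geqslant2$, constants can be absorbed in $\Lambda^C$. For $\phi\in\LL_R$,
\begin{equation}\label{eq:EB}
c\,\F^c(m_\phi)\leqslant\|\phi-\phi_*\|^2\leqslant C\Lambda\big(\|\phi-T\phi\|^2+1/N\big)\,.
\end{equation}
The first inequality follows from \eqref{eq:B}, \eqref{eq:Fdiff} and \eqref{eq:lip}. For the second, \eqref{eq:lip} bounds both $\|\phi-T^2\phi\|^2$ and $\I(m_{T\phi})\leqslant r(T\phi)^2$ by $C\|\phi-T\phi\|^2$. Then use $\|T^2\phi-\phi_*\|\leqslant C\W_2(m_{T\phi},\mu_*)$ and the definition of $\Lambda$.

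\begin{lemma}\label{lem:far}
There is a constant $C_1$ such that, for all $N\geqslant1$ and $\rho\in\mathcal P_2(E^N)$,
\[
\rho(|\bx|^2)+\HH(\rho|\mN)\leqslant C_1\big(N+\I(\rho|\mN)\big)\,.
\]
\end{lemma}

\begin{proof}
Write $I=\I(\rho|\mN)$ and let $\bX\sim\rho$. The moment bound is trivial on the torus. On $\R^d$, let $\bY$ be $\bX$ plus an independent standard Gaussian vector, and let $\rho_\bY$ be the law of $\bX$ given $\bY$. Then $\EE\I(\rho_\bY|\mN)\leqslant2I+2Nd$. If $\bX'$ is a conditionally independent copy of $\bX$ given $\bY$, convexity gives $\EE\W_1^2(\pi_\bX,\bar\rho_\bY)\leqslant\EE|\bX-\bX'|^2/N\leqslant4d$. By \eqref{eq:force} with $\eta=\bar\rho_\bY$,
\[
N\EE\I(\eta)\leqslant\EE\I\big(\rho_\bY|m_{\Psi_\eta}\oN\big)\leqslant2\EE\I(\rho_\bY|\mN)+2NL^2\EE\big(\W_1(\pi_\bX,\eta)+4\big)^2\leqslant C(N+I)\,.
\]
As $\rho(|\bx|^2)=N\EE\eta(|x|^2)$, the definition of $M$ gives the moment bound.

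Next, $\HH(\rho|\mN)=\HH(\rho|m\oN)+N\EE\G(\pi_\bX)+\ln Z_N$. By the LSI of $m$ and \eqref{eq:force} with $\eta=\delta_0$, the first term is at most $C(I+N+\rho(|\bx|^2))$. So is the second, by \eqref{eq:B}, and $\ln Z_N\leqslant CN$ by (iii).
\end{proof}

Let $\Omega=\{|\bx|\leqslant(2\sqrt{C_1}+1)\sqrt N\}$. On $\Omega$, the fields $\Phi_\bx$ and $\Phi_{\bx^i}$ lie in a fixed $\LL_R$. Choose $\theta_0,\theta_1\geqslant0$ with $\theta_0^2+\theta_1^2=1$ and $|\na\theta_j|^2\leqslant C/N$, such that $\theta_0=0$ outside $\Omega$ and $\theta_0=1$ on $\{|\bx|^2\leqslant4C_1N\}$.

\begin{lemma}[Self-consistency]\label{lem:key}
Let $\bX\sim\rho$ be supported in $\Omega$, and write $I=\I(\rho|\mN)$, $\Phi=\Phi_\bX$. Then
\begin{equation}\label{eq:key}
\EE\|\Phi-T\Phi\|^2\leqslant C(1+I)/N\,.
\end{equation}
Moreover, for any $B\subset\{1,\dots,N\}$ and any $\phi\in\LL_R$ which is a function of $\bX_{B^c}$,
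\begin{equation}\label{eq:Han}
\EE\HH\big(\mathrm{Law}(\bX_B|\bX_{B^c})\,\big|\,m_\phi^{\otimes B}\big)\leqslant C\big(1+I+N\EE\|\Phi-\phi\|^2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi^i=\Phi_{\bX^i}$. By \eqref{eq:force} with $\eta=\pi_{\bX^i}$,
\[
\sum_i\EE\I(\rho_i|m_{\Phi^i})\leqslant2I+2L^2\sum_i\EE(4+|X_i|)^2/N^2\leqslant2I+C\,.
\]
Apply the LSI of $m_{\Phi^i}$, then \eqref{eq:change} and $\|\Phi^i-\Phi\|\leqslant C|X_i|/N$. This bounds $\sum_{i\in B}\EE\HH(\rho_i|m_\phi)$ by the right-hand side of \eqref{eq:Han}. Han's inequality, conditionally on $\bX_{B^c}$, proves \eqref{eq:Han}.

For \eqref{eq:key} we may assume $N\geqslant2$. We use one half of the particles to predict the other. Let $n=\lfloor N/2\rfloor$. For each $j\leqslant n$, an independent fair coin puts one index of $\{2j-1,2j\}$ in a set $A$ and the other in a set $B$. Let $\Phi_A,\Phi_B$ be the values of $\Psi$ at the empirical measures of $\bX_A$ and $\bX_B$. They lie in a fixed $\LL_R$.

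Given $\bX$, each of these two measures is an average of $n$ independent Dirac masses. Its mean is $\frac1{2n}\sum_{i\leqslant2n}\delta_{X_i}$, which is within $C/\sqrt N$ of $\pi_\bX$ for $\W_1$. By Lemma~\ref{lem:sampling},
\begin{equation}\label{eq:halves}
\EE\|\Phi_A-\Phi\|^2+\EE\|\Phi_B-\Phi\|^2\leqslant C/N\,.
\end{equation}
Now fix the coins. Apply Lemma~\ref{lem:product}(b), with $n$ particles and $\phi=\Phi_A$, to the law of $\bX_B$ given $\bX_{B^c}$, and bound the entropy by \eqref{eq:Han}. Averaging over the coins gives $\EE\|\Phi_B-T\Phi_A\|^2\leqslant C(1+I)/N$. Together with \eqref{eq:halves} and \eqref{eq:lip}, this proves \eqref{eq:key}.
\end{proof}

A self-consistent field can be estimated from samples at the parametric rate. It therefore carries no more information than a finite-dimensional parameter.

\begin{lemma}\label{lem:info}
Let $\Phi$ be a random element of $\LL_R$, with $\varepsilon^2=\EE\|\Phi-T\Phi\|^2$ and $\sigma^2=\EE\|\Phi-\phi_*\|^2$. Given $\Phi$, let $Y_1,Y_2,\dots$ be i.i.d.\ with law $m_\Phi$. Set $\hat\Phi_n=\EE[\Phi|Y_1,\dots,Y_n]\in\LL_R$, and let $\mathrm{MI}_n$ be the mutual information between $\Phi$ and $(Y_1,\dots,Y_n)$. For $n\geqslant1$,
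\[
\EE\|\Phi-\hat\Phi_n\|^2\leqslant2\varepsilon^2+C/n\,,\qquad\mathrm{MI}_n\leqslant C\big(n\varepsilon^2+\ln(2+n\sigma^2)\big)\,.
\]
\end{lemma}

\begin{proof}
The conditional expectation minimises the mean square error. By Lemma~\ref{lem:sampling}, the value of $\Psi$ at the empirical measure of $Y_1,\dots,Y_n$ approximates $T\Phi$ with mean square error $C/n$. This gives the first bound. The error is also at most $\sigma^2\leqslant C$. By the chain rule and \eqref{eq:lip},
\[
\mathrm{MI}_n=\sum_{k<n}\EE\HH\big(m_\Phi|\mathrm{Law}(Y_{k+1}|Y_1,\dots,Y_k)\big)\leqslant\sum_{k<n}\EE\HH(m_\Phi|m_{\hat\Phi_k})\leqslant C\sum_{k<n}\Big(\varepsilon^2+\min\Big(\sigma^2,\frac1{k+1}\Big)\Big)\,,
\]
and the second bound follows.
\end{proof}

\begin{lemma}\label{lem:structure}
There are constants $\delta\in(0,1/4]$ and $C$ with the following property. If $N\geqslant4$, $\mN(f^2)=1$ and $\mathsf E(f)\leqslant1$, then some $\psi\in\LL_C$ satisfies
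\[
\tau(\psi)\leqslant C\,,\qquad m_\psi\oN\big(f^2\geqslant\Lambda^{-C}e^{\ell(\psi)}\big)\geqslant\delta\,.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:far} and Markov's inequality, $\mN(\theta_0^2f^2)\geqslant1/2$. So $\rho\propto\theta_0^2f^2\mN$ is supported in $\Omega$, with $\rho\leqslant2f^2\mN$ and $\I(\rho|\mN)\leqslant C$. Let $\bX\sim\rho$ and $\Phi=\Phi_\bX$. Given $\bX$, draw $\bY$ with law $m_\Phi\oN$. By \eqref{eq:key} and \eqref{eq:EB}, Lemma~\ref{lem:info} applies with $\varepsilon^2\leqslant C/N$ and $\sigma^2\leqslant C\Lambda/N$. Let $\psi_\bY=T\hat\Phi_N$, and let $\rho_\bY$ be the law of $\bX$ given $\bY$. Using \eqref{eq:lip},
\[
\EE\|\Phi-\psi_\bY\|^2+\EE r(\psi_\bY)^2\leqslant C/N\,,\qquad\EE\HH(\rho_\bY|\rho)=\mathrm{MI}_N\leqslant C\ln\Lambda\,.
\]
The density of $\rho_\by$ is proportional to $\rho(\bx)\prod_jm_{\Phi_\bx}(y_j)$. Given $\bX=\bx$, the scores
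\[
\na_{x_i}\ln m_{\Phi_\bx}(Y_j)=-\na_{x_i}\Phi_\bx(Y_j)+m_{\Phi_\bx}(\na_{x_i}\Phi_\bx)
\]
are independent in $j$ and centred. Their variance is at most $C/N^2$, by \eqref{eq:W1}. Summing over $i$ and $j$ gives $\EE\I(\rho_\bY|\mN)\leqslant C$. Applying \eqref{eq:Han} to $\rho_\by$, with $B=\{1,\dots,N\}$, yields $\EE\HH(\rho_\bY|m_{\psi_\bY}\oN)\leqslant C$. By Markov's inequality we can fix $\by$ such that $\psi=\psi_\by$ satisfies
\[
\tau(\psi)\leqslant C\,,\qquad\HH(\rho_\by|m_\psi\oN)\leqslant C\,,\qquad\HH(\rho_\by|\rho)\leqslant C\ln\Lambda\,.
\]
The second bound implies that, for every event $A$,
\begin{equation}\label{eq:event}
\rho_\by(A)\ln\big(1/m_\psi\oN(A)\big)\leqslant C\,.
\end{equation}
Let $u$ be given by \eqref{eq:u} for $\psi$. Each of the events $\rho_\by/\rho\leqslant\Lambda^C$, $\rho_\by/m_\psi\oN\geqslant1/4$ and $u\geqslant-C$ has $\rho_\by$-probability at least $3/4$. For the first, use $\rho_\by(\ln_+(\rho_\by/\rho))\leqslant\HH(\rho_\by|\rho)+1$. The second is immediate. For the third, use Lemma~\ref{lem:product}(a) and \eqref{eq:event}. On their intersection,
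\[
2f^2\geqslant\frac\rho{\rho_\by}\cdot\frac{\rho_\by}{m_\psi\oN}\cdot e^{\ell(\psi)+u}\geqslant\Lambda^{-C}e^{\ell(\psi)}\,,
\]
and \eqref{eq:event} bounds its $m_\psi\oN$-probability from below.
\end{proof}

\subsection{Chains of product measures and conclusion}

Call two fields $\phi,\phi'$ \emph{adjacent} if $|m_\phi\oN(A)-m_{\phi'}\oN(A)|\leqslant1/4$ for all events $A$.

\begin{lemma}\label{lem:chain}
Let $\psi\in\LL_R$ with $\tau(\psi)\leqslant R$. There is a chain $\psi=\phi^0,\dots,\phi^J=\phi_*$ in $\LL_C$, with consecutive terms adjacent and $J\leqslant\Lambda^C$, such that for all $j$,
\[
\ell(\phi^j)+c\,\tau(\phi^j)^2\leqslant\ell(\psi)+N\Delta+C\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:EB}, $\F^c\leqslant C\Lambda/N$ along the segment from $\psi$ to $\phi_*$. Take the lower of this segment and a path given by the definition of $\Delta$. We get a continuous path $\gamma$ from $\psi$ to $\phi_*$ along which
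\[
\F^c\leqslant h:=\min\big(C\Lambda/N,\ \F^c(m_\psi)+\Delta+1/N\big)\,.
\]
Note that $h\leqslant C$. Call $\phi$ \emph{admissible} if
\[
[\phi]\leqslant C_2\,,\qquad\F^c(m_\phi)\leqslant h\,,\qquad r(\phi)^2\leqslant C_2\big(1/N+h-\F^c(m_\phi)\big)\,.
\]
Admissible fields satisfy the inequality of the statement. By Lemma~\ref{lem:flow}, for a large enough constant $C_2$, the whole trajectory of $\psi$ is admissible. So are the trajectories of all points of $\gamma$ after some common time $t_0$, whose size will not matter. Follow the trajectory of $\psi$ until $t_0$, then the image of $\gamma$ at time $t_0$. This is a continuous path $\gamma'$ from $\psi$ to $\phi_*$, each point of which has an admissible forward trajectory. It remains to shorten it.

By \eqref{eq:lip} and Pinsker's inequality, there is $\varepsilon=c/\sqrt N$ such that admissible fields with $\|\phi-\phi'\|\leqslant\varepsilon$ are adjacent. Let $\mathcal K$ be the set of admissible fields with $\|\phi-T\phi\|\leqslant\varepsilon/8$. Starting from a point of $\gamma'$, we have $\int_0^\infty r(\phi_t)^2\dd t\leqslant C\Lambda/N$. So the trajectory meets $\mathcal K$ before time $C\Lambda$. By Cauchy-Schwarz, its length up to that time is at most $C\Lambda/\sqrt N$. Each point of $\gamma'$ is thus joined to $\mathcal K$ by an admissible chain with at most $C\Lambda$ steps.

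Let $\Phi$ be uniform on an $\varepsilon$-separated subset of $\mathcal K$ with $P$ elements. By Lemma~\ref{lem:info}, $\EE\|\Phi-\hat\Phi_n\|^2\leqslant\varepsilon^2/8$ for some $n\leqslant CN$. The element closest to $\hat\Phi_n$ is then $\Phi$ with probability at least $1/2$. Fano's inequality, Lemma~\ref{lem:info} and \eqref{eq:EB} give
\[
\tfrac12\ln P-\ln2\leqslant\mathrm{MI}_n\leqslant C\ln\Lambda\,.
\]
Hence $\mathcal K$ contains an $\varepsilon$-net with at most $\Lambda^C$ points.

Discretise $\gamma'$ into a finite chain, and join each of its terms to a point of the net as above. Consecutive net points in the resulting list are at most $C\Lambda$ admissible steps apart. After erasing loops the list has at most $\Lambda^C$ terms, which concludes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
For $N$ smaller than any given constant $N_0$, Lemma~\ref{lem:far} and \eqref{eq:tight} give $\lambda_N\geqslant c$. We thus assume $N\geqslant N_0\geqslant4$.

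\emph{Defective LSI.} Lemma~\ref{lem:structure} with $f=1$ gives $\ell(\phi_*)\leqslant\ell(\psi)\leqslant C\ln\Lambda$. Let $\rho$ be supported in $\Omega$ and $I=\I(\rho|\mN)$. By \eqref{eq:key}, \eqref{eq:EB} and \eqref{eq:Han}, $\HH(\rho|\mu_*\oN)\leqslant C\Lambda(1+I)$. By \eqref{eq:u} and Lemma~\ref{lem:product}(b) for $\phi_*$,
\[
\HH(\rho|\mN)=\HH(\rho|\mu_*\oN)+\ell(\phi_*)+\rho(u)\leqslant C\Lambda(1+I)\,.
\]
If instead $\rho$ is supported in $\{|\bx|^2\geqslant4C_1N\}$, Lemma~\ref{lem:far} gives $3N\leqslant I$ and then $\HH(\rho|\mN)\leqslant CI$. The functional $\mathrm{Ent}(g)=\mN(g\ln(g/\mN(g)))$ is subadditive. Splitting $f^2=\theta_0^2f^2+\theta_1^2f^2$ therefore gives, for all $\rho$,
\begin{equation}\label{eq:defective}
\HH(\rho|\mN)\leqslant C\Lambda\big(1+\I(\rho|\mN)\big)\,.
\end{equation}

\emph{Poincar\'e inequality.} We show that $\Var_{\mN}(f)\leqslant\Lambda^Ce^{N\Delta}\mathsf E(f)$. Subtract a median of $f$ under $\mu_*\oN$, and treat the positive and negative parts separately. It suffices to prove $\mathsf E(f)\geqslant\Lambda^{-C}e^{-N\Delta}$ when $f\geqslant0$, $\mu_*\oN(f=0)\geqslant1/2$, $\mN(f^2)=1$ and $\mathsf E(f)\leqslant1$. Take $\psi$ and $\delta$ from Lemma~\ref{lem:structure} and the chain from Lemma~\ref{lem:chain}. Define the quantiles
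\[
q_j^+=\sup\{q:\ m_{\phi^j}\oN(f\geqslant q)\geqslant\delta\}\,,\qquad q_j^-=\inf\{q:\ m_{\phi^j}\oN(f\leqslant q)\geqslant\delta\}\,.
\]
Then $q_j^-\leqslant q_j^+$ and $q_J^-=0$. By adjacency, $q_j^-\leqslant q_{j+1}^+$. Hence $q_0^+\leqslant\sum_j(q_j^+-q_j^-)$.

If $q_j^+>q_j^-$, the function $g=\min(1,(f-q_j^-)_+/(q_j^+-q_j^-))$ has variance at least $\delta/2$ under $m_{\phi^j}\oN$. Apply Lemma~\ref{lem:weak} with $t=C\tau(\phi^j)$, taking $C$ and $N_0$ large enough that its last two terms add up to at most $\delta/4$. We obtain
\[
(q_j^+-q_j^-)^2\leqslant Ce^{\ell(\phi^j)+C\tau(\phi^j)}\mathsf E(f)\leqslant Ce^{\ell(\psi)+N\Delta}\mathsf E(f)\,,
\]
because $C\tau-c\tau^2$ is bounded above. Therefore
\[
\Lambda^{-C}e^{\ell(\psi)}\leqslant(q_0^+)^2\leqslant C(J+1)^2e^{\ell(\psi)+N\Delta}\mathsf E(f)\,,
\]
which is the claim. Together with \eqref{eq:defective}, Rothaus' lemma gives $\lambda_N\geqslant\Lambda^{-C}e^{-N\Delta}$.
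\end{proof}

\section{Other proofs}\label{sec:other}

\subsection{The upper bound and the critical depth}

\begin{proof}[End of the proof of Theorem~\ref{thm:quant}]
\emph{Upper bound.} If $\I(\mu)+\I(\nu)\geqslant1$, the ratio defining $\Lambda$ is at most $6M$. If $\I(\mu)\leqslant1$, then $\phi=\Psi_\mu$ lies in $\LL_C$. The log-Sobolev, Talagrand and Pinsker inequalities for $m_\phi$ give $\W_2(\mu,m_\phi)+r(\phi)\leqslant C\I(\mu)^{1/2}$. With $\rho_\phi$ from Lemma~\ref{lem:product}(c), and since $\W_2(\cdot,\mN)\leqslant\I(\cdot|\mN)^{1/2}/\lambda_N$,
\[
\W_2(\mu\oN,\mN)\leqslant\sqrt N\W_2(\mu,m_\phi)+\W_2(m_\phi\oN,\rho_\phi)+\W_2(\rho_\phi,\mN)\leqslant\frac{C(1+N\I(\mu))^{1/2}}{\min(\lambda_N,1)}\,.
\]
The same holds for $\nu$, and $\W_2(\mu\oN,\nu\oN)=\sqrt N\W_2(\mu,\nu)$. Thus $\Lambda\leqslant C\min(\lambda_N,1)^{-2}$.

\emph{Critical depth.} From any field, the flow of Lemma~\ref{lem:flow} decreases $\F$ and reaches some $\psi$ with $r(\psi)^2\leqslant1/N$. Then $m_\psi(|x|^2)\leqslant2M$, so $[\psi]\leqslant1+[T\psi]\leqslant C$. By \eqref{eq:EB}, $\F^c\leqslant C\Lambda/N$ on the segment from $\psi$ to $\phi_*$. Hence $N\Delta\leqslant C\Lambda$.

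Suppose that all critical points are minimisers. By compactness and Lemma~\ref{lem:flow}, each trajectory accumulates for $\|\cdot\|$ at a fixed point of $T$. So $\F^c(m_{\phi_t})$ decreases to $0$, by the first inequality in \eqref{eq:EB}. By Dini's theorem, this is uniform on compact sets of initial fields. Given $\phi$, follow its trajectory until a large time, then the image at that time of the segment from $\phi$ to $\phi_*$. This shows that $\Delta=0$.
\end{proof}

\subsection{The non-linear P\L\ inequality}

\begin{proof}[Proof of Proposition~\ref{prop:PL}]
Let $\bar\lambda=\limsup\lambda_N$. Fix $\phi\in\LL$ and take $\rho_\phi$ from Lemma~\ref{lem:product}(c). As $\HH(\bar\rho_\phi|m_\phi)\leqslant C/N$, we have $\limsup\I(\rho_\phi|\mN)/N\leqslant\I(m_\phi)$. By \eqref{eq:u} and Lemma~\ref{lem:product}(b), the inequality $\HH(\mu_*\oN|\mN)\geqslant0$ gives $\ell(\phi_*)\geqslant-C$, and then
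\[
\HH(\rho_\phi|\mN)\geqslant\ell(\phi)-C\tau(\phi)\geqslant N\F^c(m_\phi)-C\sqrt N\,.
\]
Thus $2\bar\lambda\F^c(m_\phi)\leqslant\I(m_\phi)$.

For a general $\mu$ with $\I(\mu)<\infty$, write $\mu=g^2\eta$ with $\eta=m_{\Psi_\mu}$. Approximate $g$ in $H^1(\eta)$ by normalised Lipschitz functions $g_n$, each bounded above and below by positive constants. Then $\mu_n=g_n^2\eta$ is of the form $m_\phi$. By \eqref{eq:tight}, which holds for $\eta$, $\eta(w^2(g_n-g)^2)\to0$, and so $\D(\mu_n,\mu)\to0$. Hence $\I(\mu_n)\to\I(\mu)$ and $\liminf\F(\mu_n)\geqslant\F(\mu)$. This proves $\bar\lambda\leqslant\lambda$.

Now let $0<\kappa<\sqrt{\lambda/2}$ and $\F(\mu)<\infty$. Ekeland's variational principle on $(\mathcal P_2(E),\W_2)$ gives $\mu'$ which minimises $\sqrt{\F^c}+\kappa\W_2(\cdot,\mu')$ and satisfies $\kappa\W_2(\mu,\mu')\leqslant\sqrt{\F^c(\mu)}$. Push $\mu'$ forward by $\mathrm{id}+t\xi$, with $\xi$ smooth and compactly supported. Since $\mu'$ has a density, the image $\mu'_t$ tends to $\mu'$ in total variation as $t\to0$, so $\B(\mu_t',\mu')=o(t)$ by \eqref{eq:B}. Differentiating \eqref{eq:Fdiff} at $t=0$ gives
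\[
\big|\mu'\big(\xi\cdot\na(V+\Psi_{\mu'})-\na\cdot\xi\big)\big|\leqslant2\kappa\sqrt{\F^c(\mu')}\,\|\xi\|_{L^2(\mu')}\,.
\]
By duality, $\I(\mu')\leqslant4\kappa^2\F^c(\mu')$. As $4\kappa^2<2\lambda$, this forces $\mu'\in S$. Letting $\kappa\to\sqrt{\lambda/2}$, we get $\W_2^2(\mu,S)\leqslant2\F^c(\mu)/\lambda\leqslant\I(\mu)/\lambda^2$.
\end{proof}

\subsection{Uniqueness of the minimiser}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
As in \cite{DGR}, we show that the set $\mathcal S$ of fixed points of $T$ is a contractible closed manifold; see \cite{RB} for the local step in finite dimension. Here constants may depend on $\lambda$. By \eqref{eq:lip}, $T$ maps bounded subsets of $\LL$ to relatively compact ones. So $\mathcal S$ is compact, and so are the differentials of $T$. By Proposition~\ref{prop:PL} and \eqref{eq:W1}, for $\phi\in\LL_R$ there is $\phi'\in\mathcal S$ with $\|\phi-\phi'\|\leqslant Cr(\phi)$. Then
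\begin{equation}\label{eq:EBlip}
[\phi-\phi']\leqslant r(\phi)+[T\phi-T\phi']\leqslant Cr(\phi)\,.
\end{equation}

Let $F=\mathrm{id}-T$, and let $P$ be a projection onto the range of the Fredholm operator $DF(\phi_*)$. Near $\phi_*$, the set $\mathcal N=\{PF=0\}$ is a finite-dimensional $\mathcal C^1$ manifold which contains $\mathcal S$. The differential of $F|_{\mathcal N}$ vanishes at $\phi_*$. Thus $r(\phi)=o(\mathrm{dist}(\phi,\mathcal S))$ as $\phi\to\phi_*$ in $\mathcal N$, and \eqref{eq:EBlip} forces $\mathcal N=\mathcal S$ near $\phi_*$. As $\phi_*\in\mathcal S$ is arbitrary, $\mathcal S$ is a compact manifold without boundary. In particular it is a retract of one of its neighbourhoods.

Apply the flow to the segments from $\phi_*$ to the points of $\mathcal S$. On this compact set $\F^c(m_{\phi_t})\to0$ uniformly, as seen above. So does $r(\phi_t)$, by Lemma~\ref{lem:flow} between times $t/2$ and $t$. By \eqref{eq:EBlip}, for large $t$ the image of the segments lies in the neighbourhood. Retracting shows that $\mathcal S$ is contractible. A closed manifold of positive dimension has non-zero top homology modulo $2$, so $\mathcal S$ is a point.
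\end{proof}

\end{document}
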